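\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cB}{\overline{\mathrm{B}}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Regular points in a $C^{1,1}$ domain]{Regular points of a hypoelliptic process in a $C^{1,1}$ domain: explicit tests and optimal hypotheses}
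\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which boundary points of an arbitrary $C^{1,1}$ domain are regular for a kinetic diffusion with locally bounded force and log-H\"older diffusion matrix. The answer is read from a single velocity fibre: it is given by an elementary integral at entering points, and by a Newtonian Wiener integral at grazing points. The hypothesis on the domain cannot be replaced by any weaker modulus of continuity. From dimension three on, neither can the hypothesis on the diffusion matrix. It follows that the classification obtained by Ramil and Rousset in $C^{3,1}$ domains holds in $C^{2,1}$ domains, and we find exactly the moduli $\omega$ for which it holds in $C^{2,\omega}$ domains. The tests extend to all diffusions satisfying H\"ormander's condition with brackets of weight at most three. For smooth kinetic coefficients, we also solve the classical boundary-value problem in $C^{1,1}$ domains.
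\end{abstract}

\maketitle

\section{Introduction}

Let $X(t)=(q(t),p(t))\in\R^m\times\R^d$ solve the stochastic differential equation
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
&\dd q(t)=G(X(t))\,\dd t,\\
&\dd p(t)=F(X(t))\,\dd t+\Sigma(X(t))\,\dd B(t),
\end{aligned}\right.
\end{equation}
where $B$ is a Brownian motion in $\R^d$ and $\Sigma$ is invertible. The basic example is $m=d$, $G(q,p)=p$. For an open set $\Omega$, put
$$\tau_{\Omega^c}:=\inf\{t>0:X(t)\notin\Omega\}.$$
A point $x\in\partial\Omega$ is \emph{regular} if the process started at $x$ has $\tau_{\Omega^c}=0$ almost surely, and \emph{irregular} if it has $\tau_{\Omega^c}>0$ almost surely.

Ramil and Rousset~\cite{RR} classified the boundary points of every $C^{3,1}$ domain, when the coefficients are smooth and $G=G(p)$ is a diffeomorphism of $\R^d$. They point to less smooth domains as a direction for further work. We answer the following questions.
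\begin{enumerate}
\item Which points are regular when the curvature of the boundary is merely bounded and the coefficients are rough?
\item Exactly how much smoothness does the classification of~\cite{RR} require?
\item Where does the process leave a domain of bounded curvature, and is the boundary-value problem well posed there?
\end{enumerate}

\subsection{Question $(1)$}
Cylinders were treated in~\cite{LRR} and product domains in~\cite{AH}. Sufficient conditions for wider classes of hypoelliptic diffusions are given in~\cite{CFH,FH}, and geometric criteria for sub-Laplacians in~\cite{HH}. For the heat equation, Petrovskii's integral test~\cite{Pet} covers domains of revolution, see also~\cite{DE,Abd}, and the Wiener criterion of Evans and Gariepy~\cite{EG} covers all open sets. After the Wiener--Landis criterion of~\cite{KLT}, Garofalo~\cite{Gar} recently extended the theorem of Evans and Gariepy to Kolmogorov operators with constant diffusion and linear drift. He also announces there that smooth coefficients in divergence form can be frozen. These Wiener criteria need no assumption on the boundary, but they are expressed through space-time capacities or potentials of the operator itself, which remain to be estimated for each domain.

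Theorem~\ref{thm:main} gives an explicit answer in every $C^{1,1}$ domain. At entering points the test is a Lebesgue integral over $\R^d$, which extends Petrovskii's integral to boundaries with no symmetry or monotonicity. At grazing points it involves only the Newtonian capacity of subsets of the velocity space. The diffusion matrix need not satisfy a Dini condition, and the proof uses no transition density, Harnack inequality or uniqueness result for~\eqref{eq:sde}. Proposition~\ref{prop:opt} shows that the hypotheses are optimal. Theorem~\ref{thm:hor} carries the same tests over to diffusions with no kinetic structure.

\subsection{Question $(2)$}
The classification in~\cite{RR} is stated in terms of the velocity Hessian of the distance to the boundary, so it makes sense in any $C^2$ domain. Theorem~\ref{thm:moduli} gives, for each kind of boundary point, a necessary and sufficient condition on $\omega$ for it to hold in all $C^{2,\omega}$ domains. For $d\geq3$ it is true in $C^{2,1}$ and false in $C^{2,\alpha}$ for every $\alpha<1$. For $d\leq2$ it is true in $C^{2,\alpha}$ for every $\alpha>0$ and false in $C^2$.

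\subsection{Question $(3)$}
The probabilistic study of boundary-value problems for degenerate operators goes back to Stroock and Varadhan~\cite{SV}. An explicit exit set and classical solutions for~\eqref{eq:sde} were obtained in~\cite{LRR} for cylinders and in~\cite{RR} for $C^{3,1}$ domains. Theorem~\ref{thm:exit} provides both in $C^{1,1}$ domains, although the classification by the Hessian is no longer available there.

\section{Model and main results}

\subsection{Model}
\subsubsection{Hypoelliptic process}

\begin{assumption}[Coefficients]\label{ass:coeff}\
\begin{itemize}
\item $F$ is Borel and locally bounded.
\item $G$ is $C^1$, and $G(x),\partial_{p_1}G(x),\dots,\partial_{p_d}G(x)$ span $\R^m$ for every $x$.
\item For every $x$, the matrix $\Sigma(x)$ is invertible and
\begin{equation}\label{eq:logholder}
\|\Sigma(y)-\Sigma(x)\|=O\Big(\frac1{\log(1/|y-x|)}\Big)\qquad\text{as }y\to x.
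\end{equation}
\end{itemize}
\end{assumption}

This contains the setting of~\cite{RR}. It also contains time-dependent kinetic equations in moving domains ($m=d+1$, $G=(1,p)$) and parabolic equations ($m=1$, $G=1$). Below, $X$ is any weak solution of~\eqref{eq:sde}, defined until it leaves a neighborhood of its starting point.

\begin{notation}
We write $x=(q,p)$, and $\mathrm B(v,r)$, $\cB(v,r)$ for open and closed balls. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$. A \emph{modulus} is a concave function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0):=\omega(0+)=0$. A function is $C^{k,\omega}$ if its derivatives of order $k$ have, locally, modulus of continuity $O(\omega)$.

For $d\geq3$ and $K\subset\R^d$ compact, $\capa(K)$ is the capacity associated with the kernel $|v-y|^{2-d}$. The equilibrium measure of $K$ has mass $\capa(K)$ and is carried by $\partial K$. Its potential is at most $1$ everywhere and equals $1$ in the interior of $K$, see~\cite{Lan}.
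\end{notation}

\subsubsection{Domain definition}
Let $\Omega$ be an open set of class $C^{1,1}$, with inward unit normal $n=(n_q,n_p)$, and let $\xi(x):=\langle G(x),n_q(x)\rangle$. We split $\partial\Omega$ into
\begin{align*}
\mathrm T&:=\{n_p\neq0\}&&\text{(transversal points)},\\
\mathcal C^-&:=\{n_p=0,\ \xi<0\}&&\text{(exiting points)},\\
\mathcal C^+&:=\{n_p=0,\ \xi>0\}&&\text{(entering points)},\\
\mathcal C^0&:=\{n_p=0,\ \xi=0\}&&\text{(grazing points)}.
\end{align*}
Given $x\in\partial\Omega$, choose a $C^{1,1}$ function $\Psi$ such that $\Omega=\{\Psi>0\}$ near $x$ and $\nabla\Psi(x)=n(x)$, for instance the signed distance. The \emph{velocity profile} at $x$ is
$$\varphi(v):=\Psi(q,\,p+\Sigma(x)v),\qquad v\in\R^d\text{ near }0.$$
We multiply it by a cutoff equal to $1$ near $0$, so that $\varphi\in C^{1,1}_c(\R^d)$.

\begin{defn}[The two tests]
When $\xi(x)>0$, let
\begin{equation}\label{eq:P}
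\mathcal P(x):=\int_{\{\varphi<0\}}\frac1{|\varphi(v)|^{d/2}}\exp\Big(-\frac{\xi(x)|v|^2}{2|\varphi(v)|}\Big)\dd v.
\end{equation}
When $\xi(x)=0$, let $\mathcal W(x):=\infty$ if $d\leq2$, and if $d\geq3$ let
\begin{equation}\label{eq:W}
\mathcal W(x):=\int_0^1\capa(K_r)\frac{\dd r}r,\qquad K_r:=\{v\in\cB(0,1):\varphi(rv)\leq r^3\}.
\end{equation}
\end{defn}

The integrand in~\eqref{eq:P} is at most $C|v|^{-d}$. Hence the finiteness of $\mathcal P(x)$, like that of $\mathcal W(x)$, depends only on the germ of $\varphi$ at $0$.

\subsection{Main results}
\subsubsection{Regular and irregular points}

\begin{thm}[Classification in $C^{1,1}$ domains]\label{thm:main}
Let Assumption~\ref{ass:coeff} hold and let $\Omega$ be $C^{1,1}$. The set of regular points is
$$\mathcal R=\mathrm T\cup\mathcal C^-\cup\{x\in\mathcal C^+:\mathcal P(x)=\infty\}\cup\{x\in\mathcal C^0:\mathcal W(x)=\infty\},$$
and all other boundary points are irregular. Started from $x\in\mathcal R$, the process almost surely visits the complement of $\overline\Omega$ at arbitrarily small times.
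\end{thm}

In particular the outcome of the tests does not depend on the choice of $\Psi$.

Suppose now that $\Omega$ and $\Psi$ are $C^2$ and that $n_p(x)=0$. The matrix $H:=\nabla^2_{p,p}\Psi(x)$ is then independent of $\Psi$. For $C^{3,1}$ domains, \cite[Theorem 2.6]{RR} is the following rule at such points:
\begin{equation}\label{eq:rule}
x\text{ is irregular}\iff H\geq0\ \text{ and }\ \big[\,\xi(x)>0,\ \text{ or }\ \xi(x)=0\text{ and }\operatorname{rank}H\geq3\,\big].
\end{equation}

\begin{thm}[Exact range of the Hessian rule]\label{thm:moduli}
Let Assumption~\ref{ass:coeff} hold. Fix a point $x$, a unit vector $n$ with $n_p=0$, and a symmetric matrix $H$ of rank $k$. The rule~\eqref{eq:rule} is correct for every $C^2$ domain with these data, unless $H\geq0$ and one of the four cases below occurs. In each of them, it is correct for every $C^{2,\omega}$ domain with these data if and only if $\omega$ satisfies the condition on the right:
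\begin{align*}
&\text{\rm(a)}\quad \xi>0,\ k<d:&&\lim_{r\to0}\omega(r)\log\log(1/r)=0;\\
&\text{\rm(b)}\quad \xi=0,\ 3\leq k<d:&&\int_0\omega(r)^{(k-2)/2}\,\frac{\dd r}r<\infty;\\
&\text{\rm(c)}\quad \xi=0,\ k\leq1,\ d\geq3:&&\int_0\Big(\frac r{\omega(r)}\Big)^{(d-2)/3}\frac{\dd r}r=\infty;\\
&\text{\rm(d)}\quad \xi=0,\ k=2,\ d\geq3:&&\int_0\Big(\frac r{\omega(r)}\Big)^{(d-2)/3}\frac{\dd r}{r\log(1/r)}=\infty.
\end{align*}
\end{thm}

All four conditions hold for $\omega(r)=r$, so \eqref{eq:rule} is valid in every $C^{2,1}$ domain. Condition (d) already fails if $\omega(r)=r\log(1/r)^\eta$ near $0$, for any $\eta>0$.

\begin{prop}[Optimality of the hypotheses]\label{prop:opt}
Let $m=d$, $G=p$, $F=0$, and let $\omega$ be a modulus.
\begin{enumerate}
\item Suppose that $\omega(r)/r\to\infty$ as $r\to0$, and let $\Sigma=I_d$. For every $d\geq1$, some $C^{1,\omega}$ domain has a regular entering point with $\mathcal P<\infty$.
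\item Under the same assumptions and for $d\geq3$, two $C^{1,\omega}$ domains can have the same normal and the same profile at a grazing point which is regular for one and irregular for the other.
\item Suppose that $\limsup_{r\to0}\omega(r)\log(1/r)=\infty$ and $d\geq3$. For some uniformly elliptic $\Sigma\in C^{0,\omega}$, some $C^{1,1}$ domain has an irregular grazing point with $\mathcal W=\infty$.
\end{enumerate}
\end{prop}

\subsubsection{General hypoelliptic diffusions}
Let $Y_0,\dots,Y_d$ be smooth vector fields on $\R^N$ and consider the Stratonovich equation
\begin{equation}\label{eq:strato}
\dd X(t)=Y_0(X(t))\,\dd t+\sum_{i=1}^dY_i(X(t))\circ\dd B_i(t).
\end{equation}
Let $\Omega\subset\R^N$ be $C^{1,1}$, and take $x\in\partial\Omega$ and $\Psi$ as before. A field $Y$ is \emph{transversal} if $\langle Y(x),n(x)\rangle\neq0$. Define $\mathcal P(x)$ and $\mathcal W(x)$ using
$$\xi(x):=\langle Y_0(x),n(x)\rangle,\qquad\varphi(v):=\Psi\big(\exp(v_1Y_1+\dots+v_dY_d)\,x\big).$$

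\begin{thm}[Brackets of weight at most three]\label{thm:hor}
Assume that one of the fields
$$Y_i,\quad Y_0,\quad[Y_i,Y_j],\quad[Y_i,Y_0],\quad[Y_i,[Y_j,Y_k]]\qquad(1\leq i,j,k\leq d)$$
is transversal. If some $Y_i$ or $[Y_i,Y_j]$ with $i,j\geq1$ is transversal, or if $\xi(x)<0$, then $x$ is regular for~\eqref{eq:strato}. Otherwise, $x$ is regular if and only if $\xi(x)>0$ and $\mathcal P(x)=\infty$, or $\xi(x)=0$ and $\mathcal W(x)=\infty$.
\end{thm}

Here $Y_0$ counts for weight two and the other fields for weight one. Weight four cannot be allowed. For $\dd q=|p|^2\dd t$, $\dd p=\dd B$ and $\Omega=\{q>0\}$, the field $[Y_1,[Y_1,Y_0]]$ is transversal at the origin and $\varphi=0$, yet the origin is irregular.

\subsubsection{Boundary-value problem}
We return to~\eqref{eq:sde}, with generator $\mathcal L$, and set
$$\Lambda:=\mathrm T\cup\{x\in\mathcal C^-:\varphi(v)=o(|v|^2)\text{ as }v\to0\}.$$
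In a $C^2$ domain this is the set $\Lambda$ of~\cite{RR}.

\begin{thm}[Exit event and classical solutions]\label{thm:exit}
Assume, as in~\cite{RR}, that the coefficients are $C^\infty$, that $G=G(p)$ is a diffeomorphism of $\R^d$, and that $X$ does not explode. Let $\Omega$ be $C^{1,1}$. For every starting point in $\Omega$, almost surely on $\{\tau_{\Omega^c}<\infty\}$, we have $X(\tau_{\Omega^c})\in\Lambda$.

Let moreover $\mathsf c,g\in C_b^\infty(\R^{2d})$ and $\mathsf c_\infty:=\sup_\Omega\mathsf c$. Assume that $\tau_{\Omega^c}<\infty$ almost surely and
\begin{equation}\label{eq:UI}
\lim_{T\to\infty}\sup_{x\in\Omega}\EE_x\big[\mathbf 1_{\tau_{\Omega^c}>T}\,\Xi\big]=0,
\end{equation}
where $\Xi:=1+\|g\|_\infty\tau_{\Omega^c}$ if $\mathsf c_\infty\leq0$ and $\Xi:=\exp(\mathsf c_\infty\tau_{\Omega^c})$ otherwise. Then for each $f\in C_b(\Lambda)$, exactly one $u\in C^2(\Omega)\cap C_b(\Omega\cup\Lambda)$ satisfies $\mathcal Lu+\mathsf cu=g$ in $\Omega$ and $u=f$ on $\Lambda$.
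\end{thm}

\textbf{Outline of the article.} Section~\ref{sec:class} reduces Theorems~\ref{thm:main} and~\ref{thm:hor} to two propositions on It\^o processes, and proves them. Section~\ref{sec:moduli} evaluates the tests in $C^2$ domains. Section~\ref{sec:exit} treats the exit event and the boundary-value problem, and Section~\ref{sec:examples} contains the counterexamples.

\section{Classification of regular points: proof of Theorems~\ref{thm:main} and~\ref{thm:hor}}\label{sec:class}

As in~\cite{RR}, we study the sign of $\Psi(X(t))$ for small $t$, and at a grazing point the time integral of the velocity is what pushes the process out. Unlike~\cite{RR}, we never expand $\Psi$ in the velocity. The Lipschitz bound on $\nabla\varphi$ is used instead to show that the sets to be hit are thick at a suitable scale, which makes both tests insensitive to the error terms.

\subsection{Small-time expansion}

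\begin{defn}[Admissible process]
A process $V(t)=\int_0^tb(s)\dd s+\int_0^t\sigma(s)\dd B(s)$ in $\R^d$ is admissible if $b,\sigma$ are bounded and progressively measurable and, for some constant $C$,
\begin{equation}\label{eq:adm}
\|\sigma(t)-I_d\|\leq\frac C{\log(1/r)}\qquad\text{whenever }|V(t)|\vee\sqrt t\leq r\leq\frac12.
\end{equation}
\end{defn}

Put $\ell(t):=\log\log(1/t)$. By time change and the law of the iterated logarithm, $|V(t)|=O(\sqrt{t\ell(t)})$ almost surely as $t\to0$. By~\eqref{eq:adm}, the quadratic variation of $V-B$ is then $O(t/\log^2(1/t))$. The same argument therefore gives
\begin{equation}\label{eq:LIL}
|V(t)|+|B(t)|=O\big(\sqrt{t\ell(t)}\big),\qquad|V(t)-B(t)|=o\big(\sqrt{t/\ell(t)}\big).
\end{equation}

We say that a real process $D$ \emph{starts positive} if, almost surely, $D(t)>0$ for all small $t>0$. We say that it \emph{crosses at once} if, almost surely, $D(t)<0$ for arbitrarily small $t>0$. In the next two propositions $V$ is admissible, $\varphi\in C^{1,1}_c(\R^d)$ satisfies $\varphi(0)=0$, and $\mathcal P,\mathcal W$ are the corresponding tests.

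\begin{prop}[Non-grazing points]\label{prop:A}
Let $\xi\in\R$ and assume that, almost surely, $D(t)=\varphi(V(t))+\xi t+O(t^{5/4})$. If $\nabla\varphi(0)\neq0$ or $\xi<0$, then $D$ crosses at once. If $\nabla\varphi(0)=0$ and $\xi>0$, then $D$ crosses at once when $\mathcal P=\infty$ and starts positive when $\mathcal P<\infty$.
\end{prop}

Let $\theta\in\R^d$, and let $Q:\R^d\to\R^d$ be a homogeneous quadratic map with $\langle Q(v),v\rangle=0$. Define
\begin{equation}\label{eq:AJ}
\begin{aligned}
A(t)&:=\Big(t,\ \Big(\int_0^tV_i\,\dd V_j-V_j\,\dd V_i\Big)_{i<j}\Big),\\
J(t)&:=\int_0^t\langle\theta,V\rangle\,\dd s+\int_0^t\langle Q(V),\circ\,\dd V\rangle.
\end{aligned}
\end{equation}
Set $Z:=(V,A,J)$ and $\|Z\|:=\max(|V|,|A|^{1/2},|J|^{1/3})$. Note that $\|Z(t)\|\geq\sqrt t$. The areas and the map $Q$ are needed only for Theorem~\ref{thm:hor}.

\begin{prop}[Grazing points]\label{prop:B}
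Assume that $\nabla\varphi(0)=0$ and that, for a deterministic $C_*$, almost surely as $t\to0$,
\begin{equation}\label{eq:hypB}
|D(t)-\varphi(V(t))-J(t)|\leq C_*\big(|V(t)|^3+|A(t)|^{3/2}\big)+o\Big(\sup_{s\leq t}\|Z(s)\|^3\Big).
\end{equation}
If $\mathcal W<\infty$, then $D$ starts positive. If $\mathcal W=\infty$ and $(\theta,Q)\neq(0,0)$, then $D$ crosses at once.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V(t):=\Sigma(x)^{-1}(p(t)-p)$ until $X$ leaves a small ball around $x$, and continue it afterwards with $b=0$, $\sigma=I_d$. Before that time, $|q(t)-q|\leq Ct$ and $|X(t)-x|\leq C(t+|V(t)|)$. Thus $V$ is admissible by~\eqref{eq:logholder}. Since $\nabla\Psi$ is Lipschitz,
$$\big|\Psi(X(t))-\Psi(q,p(t))-\langle n_q(x),q(t)-q\rangle\big|\leq Ct\,(t+|V(t)|),$$
and $\Psi(q,p(t))=\varphi(V(t))$. Put $\theta:=\Sigma(x)^\dagger D_pG(x)^\dagger n_q(x)$. Since $G$ is $C^1$,
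$$\langle n_q(x),q(t)-q\rangle=\xi(x)t+\int_0^t\langle\theta,V\rangle\,\dd s+O(t^2)+o\Big(t\sup_{s\leq t}|V(s)|\Big).$$
So $D:=\Psi(X)$ satisfies the hypothesis of Proposition~\ref{prop:A}, with $\nabla\varphi(0)=\Sigma(x)^\dagger n_p(x)$. This settles $\mathrm T$, $\mathcal C^-$ and $\mathcal C^+$.

If $x\in\mathcal C^0$, then~\eqref{eq:hypB} holds with $Q=0$, because $t|V|\leq|V|^3+t^{3/2}$. The unit vector $n_q(x)$ is orthogonal to $G(x)$, hence not to all the vectors $\partial_{p_i}G(x)$. Therefore $\theta\neq0$ and Proposition~\ref{prop:B} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hor}]
\textbf{Step 1}: We expand $X$ around the point $\exp(\sum_iB_i(t)Y_i)x$. Take $V=B$. We work in the free associative algebra on letters $e_0,\dots,e_d$ of weights $2,1,\dots,1$, modulo words of weight at least $4$. Let $\mathbf B:=\sum_{i\geq1}B_ie_i$, and let $S$ solve $\dd S=S(e_0\dd t+\circ\,\dd\mathbf B)$ with $S(0)=1$. Let $\pi$ be the linear map which sends a word $e_{w_1}\cdots e_{w_k}$ of weight at most $3$ to $(Y_{w_1}\cdots Y_{w_k}\mathrm{id})(x)$. It sends a Lie polynomial to the value at $x$ of the corresponding vector field.

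By the stochastic Taylor formula~\cite{BA}, $X(t)-\pi(S(t))$ is a finite sum of iterated It\^o integrals of weight at least $4$ of smooth functions of $X$. An iterated integral of weight $j$ is almost surely $O(t^{j/2-\eta})$ for all $\eta>0$, by repeated use of the law of the iterated logarithm. Hence $X(t)=\pi(S(t))+O(t^{7/4})$.

Let $\widetilde S:=S\ee^{-\mathbf B}$. All differentials being in the Stratonovich sense,
$$\dd\widetilde S=\widetilde S\Big(\ee^{\operatorname{ad}\mathbf B}(e_0\dd t+\dd\mathbf B)-\sum_{k\geq0}\frac{(\operatorname{ad}\mathbf B)^k}{(k+1)!}\dd\mathbf B\Big).$$
The term of weight one cancels, and products of terms of weight at least two vanish. So $\widetilde S=1+l_2+l_3$, where
$$l_2=te_0+\frac12\int_0^t[\mathbf B,\dd\mathbf B],\qquad l_3=\int_0^t[\mathbf B,e_0]\,\dd s+\frac13\int_0^t[\mathbf B,[\mathbf B,\circ\,\dd\mathbf B]].$$
Thus $S=\ee^{\mathbf B}+l_2+l_3+l_2\mathbf B$. We have $\pi(\ee^{\mathbf B})=\exp(\sum_iB_iY_i)x+O(|B|^4)$ and $|l_2|\leq C|A|$. As $\nabla\Psi$ is Lipschitz, it follows that
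\begin{equation}\label{eq:horexp}
\big|\Psi(X(t))-\varphi(B(t))-\langle n(x),\pi(l_2+l_3)\rangle\big|\leq C|A(t)||B(t)|+O(t^{7/4}),
\end{equation}
with $C$ deterministic.

\textbf{Step 2}: If some $Y_i$ with $i\geq1$ is transversal, then $\nabla\varphi(0)\neq0$ and $x$ is regular by the law of the iterated logarithm. Otherwise $|\varphi(v)|\leq L|v|^2$ for some $L$. If some $[Y_i,Y_j]$ is transversal, the event
$$\big\{|B(t)|^2<t,\ \langle n(x),\pi(l_2(t))\rangle<-(L+1)t\big\}$$
has a probability independent of $t$, which is positive by the support theorem~\cite{SVsupp}. By Fatou's lemma and Blumenthal's law it occurs for arbitrarily small $t$, so $x$ is regular.

In the remaining case $\langle n(x),\pi(l_2)\rangle=\xi(x)t$, and Proposition~\ref{prop:A} applies if $\xi(x)\neq0$. Suppose that $\xi(x)=0$. We have $\langle n(x),\pi(l_3)\rangle=J(t)$ for
$$\theta_i=\langle n(x),[Y_i,Y_0](x)\rangle,\qquad Q_k(v)=\frac13\sum_{i,j}\kappa_{ijk}v_iv_j,$$
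where $\kappa_{ijk}=\langle n(x),[Y_i,[Y_j,Y_k]](x)\rangle$. The tensor $\kappa$ is antisymmetric in $j,k$, so $\langle Q(v),v\rangle=0$. If $Q=0$, then $\kappa$ is totally antisymmetric, and the Jacobi identity forces $\kappa=0$. Hence $(\theta,Q)\neq(0,0)$ by assumption. Since~\eqref{eq:horexp} implies~\eqref{eq:hypB}, Proposition~\ref{prop:B} ends the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:A}}\label{sec:A}
On $(0,\infty)\times\R^d$ consider the measure
$$\nu(\dd t,\dd v):=\frac{|v|^2}{t^2}\,\frac{\ee^{-|v|^2/2t}}{(2\pi t)^{d/2}}\,\dd t\,\dd v.$$
The following lemma is a second moment argument, as in the classical proofs of the Kolmogorov--Petrovskii test.

\begin{lem}[Sets of infinite measure]\label{lem:second}
Let $E\subset\{|v|^2\geq c_0t>0\}$ be a bounded Borel set with $\nu(E)=\infty$. Almost surely, $(t,B(t))\in E$ for arbitrarily small $t$.
\end{lem}

\begin{proof}
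Let $U(s):=\ee^{s/2}B(\ee^{-s})$ and
$$f(s):=|U(s)|^2\,\mathbf 1_E(\ee^{-s},B(\ee^{-s})),\qquad N_T:=\int_0^Tf(s)\dd s.$$
Then $\EE N_T=\nu(E\cap\{\ee^{-T}\leq t\leq1\})$ is finite and tends to infinity. By symmetry,
$$\EE N_T^2\leq2\int_0^T\!\!\int_0^T\EE\big[f(s)f(s')\mathbf 1_{|U(s)|\leq|U(s')|}\big]\dd s'\dd s.$$
Write $z=U(s)$, $z'=U(s')$, $u=|s-s'|$ and $\rho=\ee^{-u/2}$. Whatever the order of $s$ and $s'$, we have $z'=\rho z+\sqrt{1-\rho^2}\,\mathcal N$ with $\mathcal N$ standard Gaussian and independent of $z$.

On $\{c_0\leq|z|^2\leq|z'|^2\leq u\}$, the joint density of $(z,z')$ divided by the product of its marginals is at most $(1-\rho^2)^{-d/2}\exp(\rho u/(1-\rho^2))\leq C$. This region contributes at most $C(\EE N_T)^2$.

On $\{|z'|\geq|z|\vee\sqrt u\}$ we have $(1-\rho)|z'|\leq\sqrt{1-\rho^2}\,|\mathcal N|$, hence $|z'|^2\leq C|\mathcal N|^2/(u\wedge1)$. For $u\geq1$ this gives $u\leq|z'|^2\leq C|\mathcal N|^2$. For $u\leq1$ it gives $u\leq C|\mathcal N|^2/|z|^2$, while $|z'|^2\leq2|z|^2+2|\mathcal N|^2$. So for fixed $z$ and $\mathcal N$,
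$$\int_0^\infty|z'|^2\,\mathbf 1_{|z'|\geq|z|\vee\sqrt u}\,\dd u\leq C\big(|\mathcal N|^2+|\mathcal N|^4\big),$$
and this region contributes at most $C\,\EE N_T$.

The Paley--Zygmund inequality now yields $\PP(N_\infty=\infty)>0$. This probability is $1$ by Blumenthal's law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
If $\nabla\varphi(0)\neq0$, then $D(t)=\langle\nabla\varphi(0),B(t)\rangle+o(\sqrt t)$ by~\eqref{eq:LIL}, so $D$ crosses at once. If $\nabla\varphi(0)=0$ and $\xi<0$, then $D(t)\leq C|B(t)|^2+\xi t+o(t)$, and we use $\liminf_{t\to0}|B(t)|^2/t=0$.

Assume from now on that $\nabla\varphi(0)=0$ and $\xi>0$. Let $\psi:=-\varphi/\xi$, let $L\geq1$ be a Lipschitz constant of $\nabla\psi$, and set
$$E:=\{(t,v):0<t\leq\psi(v)\}\subset\{t\leq L|v|^2\}.$$
The substitution $y=|v|^2/2t$ gives
\begin{equation}\label{eq:nuE}
\nu(E)=\frac2{\pi^{d/2}}\int_{\{\psi>0\}}\frac{\dd v}{|v|^d}\int_{|v|^2/2\psi(v)}^\infty y^{d/2}\ee^{-y}\dd y\asymp\mathcal P,
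\end{equation}
since the lower limit of the inner integral is at least $1/L$.

\textbf{Step 1}: We show that thickening or thinning $E$ changes $\nu(E)$ by a bounded factor. For $\zeta=(t,v)$ put $h=h(\zeta):=t/|v|$ and
$$\mathsf C_a(\zeta):=(t-ah^2,\,t+ah^2)\times\mathrm B(v,ah).$$
Fix $a:=1/(100L)$. Let $\zeta\in E$, so that $h\leq L|v|$ and $h^2\leq Lt$. For $(s,w)\in\mathsf C_a(\zeta)$ we have
$$|s-t|\leq\frac t{100},\qquad|w-v|\leq\frac{|v|}{100},\qquad\Big|\frac{|w|^2}s-\frac{|v|^2}t\Big|\leq C.$$
Hence $h$ and the density of $\nu$ vary by bounded factors on $\mathsf C_a(\zeta)$.

Choose a unit vector $e$ with $\nabla\psi(v)=|\nabla\psi(v)|e$. On the ball $\mathrm B(v+ahe/2,ah/2)$ we have $\psi\geq t-La^2h^2/2\geq t-ah^2/2$. The open cylinder
$$\mathsf S(\zeta):=(t-ah^2,\,t-ah^2/2)\times\mathrm B(v+ahe/2,\,ah/2)$$
is therefore contained in $\mathsf C_a(\zeta)\cap\{(s,w):0<s<\psi(w)\}$. Let $\mathsf S'(\zeta)$ be the concentric cylinder of half the size, and set
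$$E^-:=\bigcup_{\zeta\in E}\mathsf S'(\zeta)\ \subset\ E\ \subset\ E^+:=\bigcup_{\zeta\in E}\mathsf C_a(\zeta).$$
Consider the open set $\bigcup_{\zeta\in E}\mathsf C_a(\zeta)\times\mathsf S'(\zeta)$ of pairs $(\zeta_1,\zeta_2)$. Its section at $\zeta_1\in E^+$ has volume at least $c\,h(\zeta_1)^{d+2}$. Its section at $\zeta_2\in E^-$ has volume at most $C\,h(\zeta_2)^{d+2}$. Integrating $h^{-d-2}$ times the density of $\nu$ over this set in both orders, we obtain $\nu(E^+)\leq C\nu(E^-)$. By~\eqref{eq:nuE}, $\nu(E^-)\asymp\nu(E^+)\asymp\mathcal P$.

\textbf{Step 2}: Write $D(t)=\xi\,(\tilde t-\psi(V(t)))$ with $\tilde t=t+O(t^{5/4})$. By~\eqref{eq:LIL}, $h$ is at least of order $\sqrt{t/\ell(t)}$ at both points $(t,B(t))$ and $(\tilde t,V(t))$. With either value of $h$,
\begin{equation}\label{eq:close}
|\tilde t-t|=o(h^2),\qquad|V(t)-B(t)|=o(h).
\end{equation}
If $\mathcal P=\infty$, Lemma~\ref{lem:second} gives arbitrarily small $t$ with $(t,B(t))\in\mathsf S'(\zeta)$ for some $\zeta\in E$. By~\eqref{eq:close}, $(\tilde t,V(t))\in\mathsf S(\zeta)$ once $t$ is small enough, and then $D(t)<0$.

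\textbf{Step 3}: Let $\mathcal P<\infty$. If $t$ is small and $D(t)\leq0$, then $(\tilde t,V(t))\in E$. By~\eqref{eq:close}, $(t,B(t))$ then lies in the open set $E^\circ:=\bigcup_{\zeta\in E}\mathsf C_{a/2}(\zeta)$. From any point of $\mathsf C_{a/2}(\zeta)$, space-time Brownian motion stays in $\mathsf C_a(\zeta)$ during a time $ah^2/2$ with probability at least $c$, by scaling. In doing so it increases $\int|B(t)|^2t^{-2}\dd t$ by at least $c$. The strong Markov property at the hitting times of compact subsets of $E^\circ$ gives
$$\PP\big((t,B(t))\in E^\circ\text{ for some }t<\eta\big)\leq C\,\nu(E^+\cap\{t\leq2\eta\}).$$
The right-hand side tends to $0$ with $\eta$, so $D$ starts positive.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:B}}
We use the classical capacity of a cylinder. For $d\geq3$, $v=(v',v'')\in\R^k\times\R^{d-k}$ and $0<\eta\leq1/2$,
\begin{equation}\label{eq:cyl}
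\capa\{|v'|\leq\eta,\ |v''|\leq1\}\asymp c_k(\eta):=\begin{cases}1&\text{if }k\leq1,\\ 1/\log(1/\eta)&\text{if }k=2,\\ \eta^{k-2}&\text{if }k\geq3.\end{cases}
\end{equation}
Indeed, on the cylinder, the potential of its uniform probability measure is comparable to $\eta^{2-k}+\int_\eta^1s^{1-k}\dd s\asymp1/c_k(\eta)$.

If $d\leq2$, append $3-d$ independent Brownian coordinates to $V$ and extend $\varphi$ (near $0$), $\theta$ and $Q$ trivially. The hypotheses persist. The new set $K_r$ contains $\{|v|\leq1,\ v_1^2+v_2^2\leq cr\}$, so the new integral $\mathcal W$ diverges by~\eqref{eq:cyl}. We may therefore assume that $d\geq3$.

In the rest of this section $r$ is small, constants do not depend on $r$, and
$$\epsilon:=\sqrt r,\qquad\delta:=1/\log(1/\epsilon),\qquad\text{so that}\quad\epsilon^\delta=1/\ee.$$
The closed $\epsilon$-neighborhood of a set $K$ is denoted by $K^\epsilon$.

\begin{lem}[Thickness of the sublevel sets]\label{lem:thick}
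There exist a constant $C_0$ and compact sets $K'_r\subset\cB(0,2)$ such that $\varphi(rv)\leq C_0r^3$ for all $v\in(K_r')^\epsilon$, and
$$\capa(K_r^\epsilon)\leq C\capa(K'_r),\qquad\capa(K'_r)\leq C\capa(K_{C_0r}).$$
\end{lem}

\begin{proof}
Let $L$ be a Lipschitz constant of $\nabla\varphi$ and $C_0:=2+8L$. For $y\in K_r$ choose a unit vector $e_y$ with $\nabla\varphi(ry)=-|\nabla\varphi(ry)|e_y$. For $v\in\cB(y+2\epsilon e_y,2\epsilon)$, Taylor's inequality gives
$$\varphi(rv)\leq r^3+\tfrac12Lr^2(4\epsilon)^2\leq C_0r^3.$$
Let $K'_r$ be the closure of $\bigcup_{y\in K_r}\mathrm B(y+2\epsilon e_y,\epsilon)$. The bound on $\varphi$ follows. So does the inclusion $K'_r\subset C_0K_{C_0r}$, which gives the last inequality.

Every point of $K_r^\epsilon$ is within $3\epsilon$ of the center of a ball of radius $\epsilon$ contained in $K'_r$. By the minimum principle, the equilibrium potential of $K'_r$ is at least $3^{2-d}$ on $K_r^\epsilon$. Integrating it against the equilibrium measure of $K_r^\epsilon$ gives $3^{2-d}\capa(K_r^\epsilon)\leq\capa(K_r')$.
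\end{proof}

Let $T_r:=\inf\{t:\|Z(t)\|\geq r\}\in(0,r^2]$. The rescaled process
$$Z^r(t)=(V^r,A^r,J^r)(t):=\big(r^{-1}V,\ r^{-2}A,\ r^{-3}J\big)(r^2t)$$
is obtained from $V^r$ by the same formulas~\eqref{eq:AJ}. While $|V^r|\leq10$, its drift and diffusion coefficients are bounded uniformly in $r$. While $|V^r(t)|\vee\sqrt t\leq r^{-1/2}$, the drift of $V^r$ is $O(r)$ and its diffusion matrix is $I_d+O(\delta)$, by~\eqref{eq:adm}.

For $|y|\leq2$ set $R:=(|V^r-y|^2+\epsilon^2)^{1/2}$. If $|s|\leq d$, $|V^r|\leq10$ and $t\leq1/r$, It\^o's formula shows that the drift of $R^{-s}$ equals
$$\frac s2R^{-s-2}\Big(s+2-d-(s+2)\frac{\epsilon^2}{R^2}+\vartheta(t)\Big),\qquad|\vartheta(t)|\leq C_1\delta.$$
Away from $y$, the same formula holds for $|V^r-y|^{-s}$, without the term in $\epsilon^2$. Put $s_\pm:=d-2\pm C_1\delta$. In this range, for small $r$:
\begin{itemize}
\item[(D1)] the drift of $R^{1/2}$ is at least $cR^{-3/2}$;
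\item[(D2)] for $1/2\leq s\leq d-5/2$, the drift of $R^{-s}$ is at most $-cR^{-s-2}$;
\item[(D3)] the drift of $R^{-s_-}$ is nonpositive, and that of $|V^r-y|^{-s_+}$ is nonnegative.
\end{itemize}
Since $\epsilon^\delta=1/\ee$, both kernels in (D3) are comparable to the Newtonian kernel at distances between $\epsilon$ and $12$. This is where the log-H\"older condition meets the thickness provided by Lemma~\ref{lem:thick}.

\begin{lem}[Hitting probability: upper bound]\label{lem:upper}
For $\rho\in(0,1)$ there is $C$ such that, for small $r$,
$$\PP\big(V(t)\in rK_r\text{ for some }t\in[T_{\rho r},T_r]\big)\leq C\capa(K_{C_0r}).$$
\end{lem}

\begin{proof}
We work with $Z^r$, and write $\tau_a:=r^{-2}T_{ar}$ for its exit times. Fix $0<\rho_1<\dots<\rho_d=\rho$. For $2\leq j\leq d$, let $\chi_j$ be a smooth function with values in $[0,1]$, equal to $0$ on $\{\|z\|\leq\rho_{j-1}\}$ and to $1$ on $\{\|z\|\geq\rho_j\}$. The It\^o process $\Theta_j(t):=\chi_j(Z^r(t\wedge\tau_{\rho_j}))$ has bounded coefficients. It vanishes until $\tau_{\rho_{j-1}}$ and equals $1$ from $\tau_{\rho_j}$ on. For $0<s\leq d$ and any stopping time $S\leq\tau_1$, the product rule gives
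\begin{equation}\label{eq:product}
\EE\big[(\Theta_jR^{-s})(S)\big]\leq\EE\int_0^S\Theta_j\cdot(\text{drift of }R^{-s})\,\dd t+C\,\EE\int_{\tau_{\rho_{j-1}}}^{\tau_1}R^{-s-1}\dd t.
\end{equation}
Let
$$m_j:=\sup_{|y|\leq2}\EE\int_{\tau_{\rho_j}}^{\tau_1}R^{-j-1/2}\dd t.$$
By (D1), $m_1\leq C$. For $2\leq j\leq d-1$, take $s=j-3/2$ and $S=\tau_1$ in~\eqref{eq:product}. The left-hand side is nonnegative, so (D2) gives $m_j\leq Cm_{j-1}$. Hence $m_{d-1}\leq C$.

Now take $j=d$ and $s=s_-$. Let $S$ be the first time in $[\tau_\rho,\tau_1]$ at which $V^r\in K_r$, and $S=\tau_1$ if there is none. By~\eqref{eq:product} and (D3),
$$\EE\big[R(S)^{-s_-}\big]\leq Cm_{d-1}\leq C.$$
Integrate in $y$ against the equilibrium measure $\mu$ of $K_r^\epsilon$. A point of $K_r$ is interior to $K_r^\epsilon$ and lies at distance at least $\epsilon$ from the support of $\mu$. So on $\{V^r(S)\in K_r\}$,
$$\int R(S)^{-s_-}\mu(\dd y)\geq c\int|V^r(S)-y|^{2-d}\mu(\dd y)=c.$$
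The probability is thus at most $C\capa(K_r^\epsilon)$, and Lemma~\ref{lem:thick} concludes.
\end{proof}

\begin{lem}[Hitting probability: lower bound]\label{lem:lower}
Let $(\theta,Q)\neq(0,0)$. There is a constant $M$ with the following property. For every $\kappa>0$ there are $\lambda>1$ and $c>0$ such that for small $r$, conditionally on $\mathcal F_{T_r}$ and with probability at least $c\capa(K_r)$, some $t\in[T_r,T_{\lambda r}]$ satisfies
\begin{equation}\label{eq:target}
\varphi(V(t))\leq Mr^3,\quad|V(t)|\leq Mr,\quad|A(t)|\leq Mr^2,\quad J(t)\leq-\kappa r^3.
\end{equation}
\end{lem}

\begin{proof}
We work with $Z^r$ and put $T:=r^{-2}T_r\leq1$. We first make $J^r$ very negative, and then let $V^r$ hit $(K'_r)^\epsilon$.

\textbf{Step 1}: We claim that for every $\kappa'>0$ there are $\lambda',c>0$ such that, given $\mathcal F_{T_r}$ and with probability at least $c$, we have $\|Z^r\|<\lambda'$ on $[T,T+1]$ and
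\begin{equation}\label{eq:steer}
3<|V^r(T+1)|<4,\qquad|A^r(T+1)|<3,\qquad J^r(T+1)<-\kappa'.
\end{equation}

There is a piecewise smooth loop $\gamma$ based at $0$, of duration $1/3$, with all its areas equal to zero and such that
$$(\alpha,\beta):=\Big(\int\langle\theta,\gamma\rangle\,\dd t,\ \int\langle Q(\gamma),\dd\gamma\rangle\Big)\neq(0,0).$$
If $Q=0$, go from $0$ to $\theta$ and back. If $Q\neq0$, the form $\langle Q(v),\dd v\rangle$ is not exact, because a primitive would be constant along rays. Its integral along some loop $\gamma_0$ based at $0$ is therefore nonzero. Following $\gamma_0$ by $-\gamma_0$ run backwards doubles this integral and cancels the areas.

Consider any starting state $z$ with $\|z\|\leq1$. Move the first component radially to $0$, run through the loop $u\gamma$, where $u\in\R$, and move radially to the sphere of radius $7/2$, each in time $1/3$. Radial segments contribute neither to the areas nor to the integral of $Q$. At the end, the second component has norm at most $2$ and the third is at most $C+u\alpha+u^3\beta$. For suitable $u$ and $\lambda'$, independent of $z$, this path satisfies all the required inequalities with a fixed margin.

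Let $\widehat Z$ be the diffusion started from $z$ whose first component is a Brownian motion and whose other components evolve as in~\eqref{eq:AJ}. By the support theorem~\cite{SVsupp}, its law charges every uniform neighborhood of the path above. So $\widehat Z$ satisfies the strict inequalities with half the margin with positive probability. This probability is lower semicontinuous in $z$, hence bounded below on the compact set $\{\|z\|\leq1\}$.

Finally, take $z=Z^r(T)$ and drive $\widehat Z$ by the increments after $T$ of the rescaled Brownian motion. The drift of $V^r$ is $O(r)$. Its diffusion matrix is bounded, and is $I_d+O(\delta)$ unless $|V^r|>r^{-1/2}$. By the Burkholder--Davis--Gundy inequality, the conditional expectation of $\sup_{t\leq1}|Z^r(T+t)-\widehat Z(t)|^2$ is bounded by a deterministic quantity which tends to $0$ with $r$. The claim follows.

\textbf{Step 2}: Condition on the past at time $T':=T+1$, on the event of Step 1. Write $U:=(A^r,J^r)$, and let $M_0\geq1$ be chosen below. Let $S$ be the first time after $T'$ at which
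$$V^r\in(K'_r)^\epsilon,\qquad\text{or}\quad|V^r|=10,\qquad\text{or}\quad|U-U(T')|=M_0.$$
Time is a coordinate of $U$, so $S\leq2+M_0$, and (D2), (D3) apply up to $S$ when $r$ is small. With $\mu$ the equilibrium measure of $K'_r$, set
$$\Phi(v):=\int\big(|v-y|^{-s_+}-8^{-s_+}\big)\mu(\dd y),\qquad\Theta:=1-\frac{|U-U(T')|^2}{M_0^2}.$$
In the following estimates, the constants depend neither on $M_0$ nor on $\kappa'$.

By~\eqref{eq:steer}, $1\leq|V^r(T')-y|\leq6$ on the support of $\mu$, so $\Phi(V^r(T'))\geq c_1\capa(K'_r)$. On $[T',S]$ the drift of $\Phi(V^r)$ is nonnegative by (D3), and $\Theta$ takes values in $[0,1]$ and has coefficients bounded by $C/M_0$. On this interval $|V^r-y|\geq\epsilon$, so
$$|\Phi(V^r)|+|\nabla\Phi(V^r)|\leq C\int R^{1/2-d}\mu(\dd y).$$
By (D2) with $s=d-5/2$, and since $R(T')\geq1$, we have $\EE\int_{T'}^SR^{1/2-d}\dd t\leq C$. The product rule then gives
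$$\EE\big[\Theta(S)\Phi(V^r(S))\big]\geq\Big(c_1-\frac C{M_0}\Big)\capa(K'_r).$$
Fix $M_0$ so that the factor on the right is at least $c_1/2$.

If $V^r(S)\notin(K'_r)^\epsilon$, then $|V^r(S)|=10$ or $\Theta(S)=0$, and the product inside the expectation is nonpositive. Otherwise $V^r(S)$ is at distance $\epsilon$ from $K'_r$, and the product is at most $\epsilon^{-C_1\delta}=\ee^{C_1}$. Hence, by Lemma~\ref{lem:thick},
$$\PP\big(V^r(S)\in(K'_r)^\epsilon\big)\geq c\capa(K'_r)\geq c\capa(K_r).$$
Take $M:=\max(C_0,10,3+M_0)$ and $\kappa':=\kappa+M_0$. On this event, \eqref{eq:target} holds at $t=r^2S$. Up to time $S$, $\|Z^r\|$ stays below a constant $\lambda$ depending only on $\lambda'$ and $M_0$, so $t\leq T_{\lambda r}$.
\end{proof}

The last step follows the probabilistic proof of Wiener's test, see~\cite{IM}.

\begin{proof}[Proof of Proposition~\ref{prop:B}]
The sets $rK_r$ increase with $r$, so $r^{d-2}\capa(K_r)$ is nondecreasing. Hence $\mathcal W$ is finite or infinite together with $\sum_k\capa(K_{r_k})$, for any geometric sequence $r_k\downarrow0$.

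Let $\mathcal W<\infty$, and put $r_k:=2^{-k}$ and $C_2:=2+2C_*$. Suppose that $k$ is large and that $D(t)\leq0$ for some $t\in[T_{r_{k+1}},T_{r_k}]$. Then~\eqref{eq:hypB} gives $\varphi(V(t))\leq C_2r_k^3$, so that $V(t)\in rK_r$ for $r=C_2r_k$. By Lemma~\ref{lem:upper} with $\rho=1/(2C_2)$ and the Borel--Cantelli lemma, this happens for finitely many $k$ only. Thus $D$ starts positive.

Let $\mathcal W=\infty$ and $(\theta,Q)\neq(0,0)$. Apply Lemma~\ref{lem:lower} with $\kappa:=M+C_*(M^3+M^{3/2})+1$. Put $r_k:=\lambda^{-k}$, and let $\mathcal E_k$ be the event of that lemma for $r=r_k$. It belongs to $\mathcal F_{T_{r_{k-1}}}$. Conditioning successively on $\mathcal F_{T_{r_n}},\mathcal F_{T_{r_{n+1}}},\dots$, we get for large $n$
$$\PP\Big(\bigcap_{k\geq n}\mathcal E_k^c\Big)\leq\prod_{k\geq n}\big(1-c\capa(K_{r_k})\big)=0.$$
So infinitely many $\mathcal E_k$ occur. At the corresponding times, \eqref{eq:hypB} and~\eqref{eq:target} give $D(t)\leq(-1+o(1))r_k^3$. Thus $D$ crosses at once.
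\end{proof}

\section{The Hessian rule: proof of Theorem~\ref{thm:moduli}}\label{sec:moduli}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
\textbf{Step 1}: In a $C^2$ domain, $\varphi(v)=\mathfrak h(v)+o(|v|^2)$, where $\mathfrak h(v):=\frac12\langle H\Sigma(x)v,\Sigma(x)v\rangle$. By Theorem~\ref{thm:main}, $x$ is regular if $\xi<0$, or if $\xi=0$ and $d\leq2$.

If $H$ has a negative eigenvalue, then $-\varphi\asymp|v|^2$ near $0$ in an open cone. There the integrand of $\mathcal P$ is comparable to $|v|^{-d}$, and $K_r$ contains a fixed ball. So the relevant test diverges and $x$ is regular.

If $H$ is positive definite, then $\varphi\geq c|v|^2$ near $0$. Hence $\mathcal P<\infty$ when $\xi>0$. Also $K_r\subset\cB(0,C\sqrt r)$, so $\mathcal W<\infty$ when $\xi=0$ and $d\geq3$.

All of this agrees with~\eqref{eq:rule}, and only the cases (a)--(d) remain.

\textbf{Step 2}: We reduce these cases to extremal profiles. After a rotation, $v=(v',v'')\in\R^k\times\R^{d-k}$ and $\mathfrak h(v)\asymp|v'|^2$. Replace $\omega(r)$ by a smooth average of $\omega(sr)$ over $s\in[1,2]$. This changes $\omega$ by a factor at most $2$ and ensures that
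\begin{equation}\label{eq:smoothomega}
r^j|\omega^{(j)}(r)|\leq C\omega(r),\qquad j\leq3.
\end{equation}
In a $C^{2,\omega}$ domain we have $\varphi_-\leq\varphi\leq\varphi_+$ near $0$ for some $M>0$, where
$$\varphi_\pm(v):=\mathfrak h(v)\pm M|v|^2\omega(|v|).$$
Conversely, $\varphi_\pm$ is $C^{2,\omega}$ by~\eqref{eq:smoothomega}. It is the profile of the defining function
$$(\bar q,\bar p)\mapsto\langle n_q,\bar q-q\rangle+\varphi_\pm\big(\Sigma(x)^{-1}(\bar p-p)\big),$$
which has the prescribed data. Divergence of either test is preserved when $\varphi$ decreases; for $\mathcal P$ this follows from~\eqref{eq:nuE}. It therefore suffices to test, for all $M$, the profile $\varphi_-$ in cases (a), (b) and the profile $\varphi_+$ in cases (c), (d).

\underline{\textbf{Case} (a)}. On $\{\varphi_-<0\}$, the integrand of $\mathcal P$ is at most $C|v|^{-d}\exp(-\xi/(4M\omega(|v|)))$. Under the stated condition this is $O(|v|^{-d}\log^{-2}(1/|v|))$, so $\mathcal P<\infty$.

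If the condition fails, there are $c>0$ and $r_j\to0$ with $\omega(r_j)\geq\eta_j:=c/\log\log(1/r_j)$. On the set
$$\{r_j\leq|v|\leq\sqrt{r_j},\ |v'|^2\leq\eta_j|v|^2\}$$
we have $-\varphi_-\geq(M-C)\eta_j|v|^2$. For $M$ large, the integrand there is at least $c|v|^{-d}\log(1/r_j)^{-1/2}$. Since $k<d$, this gives $\mathcal P\geq c\,\eta_j^{k/2}\log(1/r_j)^{1/2}\to\infty$.

\underline{\textbf{Case} (b)}. Concavity gives $r\leq C\omega(r)$ for $r\leq1$. So for the profile $\varphi_-$, the set $K_r$ lies in $\{|v'|^2\leq C\omega(r)\}$. It also contains the cylinder $\{|v'|^2\leq c\,\omega(r),\ |v''-v_0''|\leq1/8\}$, where $|v_0''|=1/2$. By~\eqref{eq:cyl}, $\capa(K_r)\asymp\omega(r)^{(k-2)/2}$, which proves (b).

\underline{\textbf{Cases} (c) and (d)}. Define $\rho=\rho(r)$ by $\rho^2\omega(\rho)=r^3$. By concavity, $\rho\leq Cr$ and $\dd r/r\asymp\dd\rho/\rho$. For the profile $\varphi_+$, the set $rK_r$ lies between two fixed dilates of $\{|v'|\leq r^{3/2},\ |v''|\leq\rho\}$. Since $r^{3/2}/\rho=\sqrt{\omega(\rho)}$ and $(\rho/r)^3=\rho/\omega(\rho)$, \eqref{eq:cyl} yields
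$$\capa(K_r)\asymp\Big(\frac\rho{\omega(\rho)}\Big)^{(d-2)/3}c_k\big(\sqrt{\omega(\rho)}\big).$$
This proves (c), and it proves (d) with $\log(1/\omega(\rho))$ in place of $\log(1/\rho)$. The two logarithms are comparable where $\omega(\rho)\leq\sqrt\rho$, and both integrals converge on the set where $\omega(\rho)>\sqrt\rho$.
\end{proof}

\section{Exit event and boundary-value problem: proof of Theorem~\ref{thm:exit}}\label{sec:exit}

We use the time discretization of~\cite[Section 4]{RR} and the following density bound, which is~\cite[Lemma 4.3]{RR}. Given $M,T,\eta>0$, there is $C$ such that
\begin{equation}\label{eq:density}
\PP_x\Big(X(t)\in U,\ \sup_{[0,t]}|X|\leq M\Big)\leq C|U|
\end{equation}
for all $t\leq T$, all $x\in\mathrm B(0,M)$ and all Borel sets $U\subset\mathrm B(0,M)$ with $\dist(x,U)\geq\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
\textbf{Step 1}: Fix $x\in\Omega$ and write $\tau:=\tau_{\Omega^c}$. Cover $\{n_p=0\}$ by countably many bounded open sets $\mathcal U$, each at positive distance from $x$, in which, after a rotation of the variable $q$,
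$$\Omega=\{\Psi>0\},\qquad\Psi=q_1+\phi(w),\qquad w=(q_2,\dots,q_d,p),\qquad\phi\in C^{1,1}.$$
We parametrize $\partial\Omega\cap\mathcal U$ by $w$. The points with $n_p=0$ form the zero set of the Lipschitz map $\nabla_p\phi$. At almost every point of this set, $\nabla_p\phi$ has zero differential, and the profile at such a point is $o(|v|^2)$. By inner regularity of the law of $X(\tau)$, it suffices to prove that the event
$$\mathcal A:=\Big\{\tau\leq T,\ \sup_{[0,T+1]}|X|<M,\ X(\tau)\in N\Big\}$$
is negligible whenever $N\subset\{n_p=0\}\cap\mathcal U$ is compact and either (i) $\xi\geq0$ on $N$, or (ii) $N$ has zero surface measure. For $s\leq s_0$ small, put
$$\beta_s(w):=\mathbf 1_{\dist(w,N)\leq s}\times\begin{cases}s+s^{-1}\sup_{|w'-w|\leq s}|\nabla_p\phi(w')|&\text{in case (i)},\\1&\text{in case (ii)}.\end{cases}$$
These functions are uniformly bounded and tend to $0$ almost everywhere as $s\to0$. For any fixed $C_3$, the set $U_s:=\mathcal U\cap\{0<\Psi\leq C_3s^2\beta_s(w)\}$ therefore satisfies
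\begin{equation}\label{eq:volume}
|U_s|\leq Cs^2,\qquad|U_s|=o(s^2).
\end{equation}

\textbf{Step 2}: Let $h>0$ be small. On $\mathcal A$, choose $t\in h\mathbb Z$ with $t<\tau\leq t+h$. Let $j\geq1$ be the least integer such that $\sup_{[t,t+h]}|X-X(t)|\leq s:=j\sqrt h$. By continuity of the paths, $s\leq s_0$ outside an event whose probability tends to $0$ with $h$. When $s\leq s_0$,
\begin{gather*}
\Psi(q(t),p(\tau))=-(\tau-t)\,|\nabla\Psi(X(\tau))|\,\xi(X(\tau))+O(hs),\\
|\Psi(X(t))-\Psi(q(t),p(\tau))|\leq s\sup_{|w'-w(t)|\leq s}|\nabla_p\phi(w')|.
\end{gather*}
Since $h\leq s^2$ and $\Psi(X(t))>0$, we get $X(t)\in U_s$ in both cases, for a suitable $C_3$.

For a fixed $t$, given $\mathcal F_t$, the process stopped on leaving $\mathrm B(0,M)$ produces the value $j$ with probability at most $Cj^{-4}$, by the Burkholder--Davis--Gundy inequality. Summing over the grid and using~\eqref{eq:density},
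$$\PP_x(\mathcal A)\leq o(1)+\frac Ch\sum_{j\sqrt h\leq s_0}j^{-4}\,|U_{j\sqrt h}|.$$
By~\eqref{eq:volume} and dominated convergence, the right-hand side tends to $0$ as $h\to0$. This proves the first assertion.

\textbf{Step 3}: The rest is the argument of~\cite[Section 5]{RR}. By Step 2, the function
$$u(x):=\EE_x\Big[\ee^{\int_0^\tau\mathsf c(X)}f(X(\tau))-\int_0^\tau\ee^{\int_0^t\mathsf c(X)}g(X(t))\,\dd t\Big]$$
is well defined, and it is bounded by~\eqref{eq:UI}. It is smooth in $\Omega$ and solves the equation there, by~\cite[Proposition 5.1]{RR}, whose proof is interior and uses no smoothness of $\partial\Omega$.

Let $x\in\Lambda$. By Theorem~\ref{thm:main}, the process started at $x$ visits the open set $\R^{2d}\setminus\overline\Omega$ at arbitrarily small times. The paths depend continuously on the starting point $y$, locally uniformly in time and in probability. Hence $(\tau,X(\tau))\to(0,x)$ in probability as $y\to x$, and $u(y)\to f(x)$ by~\eqref{eq:UI}.

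Finally, apply It\^o's formula to any solution in $C^2(\Omega)\cap C_b(\Omega\cup\Lambda)$ along an exhaustion of $\Omega$. Since $X(\tau)\in\Lambda$, dominated convergence identifies this solution with $u$.
\end{proof}

\section{Proof of Proposition~\ref{prop:opt}}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
We may assume~\eqref{eq:smoothomega}. In each part, $(r_k)$ is a sequence which decreases to $0$ fast enough, and $(e_i)$ is the canonical basis of $\R^d$.

\textbf{Part (1)}. Let $\chi:\R\to[0,1]$ be smooth, supported in $(-1/2,1/2)$, with $\chi(0)=1$. Take $x=(0,e_1)$ and $\Psi=q_1+\varphi(p-e_1)$, where
$$\varphi(v):=-\sum_{k\geq1}r_k^2\,\chi\Big(\frac{|v|-r_k}{w_k}\Big),\qquad w_k:=2^{-k}r_k.$$
The $k$-th term has gradient $O(4^kw_k)$ and Hessian $O(4^k)$. Choose $r_k$ so that the supports are disjoint and $4^kw_k\leq\omega(w_k)$. Then $\varphi\in C^{1,\omega}$ and $\xi(x)=1$. The integrand in~\eqref{eq:P} is $O(|v|^{-d})$, so $\mathcal P(x)\leq C\sum_k2^{-k}<\infty$.

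With a positive probability independent of $k$, $|B|$ first reaches $r_k$ at a time $t\leq r_k^2/2$. At that time $\Psi(X(t))\leq t(1+r_k)-r_k^2<0$. By Blumenthal's law, $x$ is regular.

\textbf{Part (2)}. Let $\chi:(0,\infty)\to[0,1]$ be smooth, with $r^j\chi^{(j)}(r)$ bounded for $j\leq2$. Let it vanish on $\bigcup_k[r_k/2,r_k]$ and equal $1$ outside $\bigcup_k[r_k/4,2r_k]$. Take $x=(0,e_2)$ and, with $v=p-e_2$,
$$\Psi_0:=q_1+\chi(|v|)|v|^2,\qquad\Psi_1:=\Psi_0+q_2\,\omega(|(q,v)|).$$
Then $\Psi_0\in C^{1,1}$ and $\Psi_1\in C^{1,\omega}$, and they have the same gradient and the same profile at $x$. For $r\in[r_k,2r_k]$ the set $K_r$ contains a ball of fixed radius. So $\mathcal W(x)=\infty$, and $x$ is regular for $\{\Psi_0>0\}$.

Almost surely, for small $t$, we have $q_2(t)\geq t/2$ and $|q_1(t)|\leq t\sup_{[0,t]}|B|\leq t^{1.49}$. Since $d\geq3$, we also have $|B(t)|\geq t^{0.51}$, see~\cite{DE}. If $\Psi_1(X(t))\leq0$, it follows that $|B(t)|\in[r_k/4,2r_k]$ for some large $k$, and then that $\sup_{[0,t]}|B|\geq\omega(r_k)/8$. The probability that $|B|$ returns to $2r_k$ after reaching $\omega(r_k)/8$ is $(16r_k/\omega(r_k))^{d-2}$. We choose $r_k$ to make this summable. Then $x$ is irregular for $\{\Psi_1>0\}$.

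\textbf{Part (3)}. We use an operator of the type introduced by Gilbarg and Serrin~\cite{GS}. We may replace $\omega$ by $\omega\wedge1$. Let $p':=(p_1,p_2)$, let $\Pi(p)$ be the orthogonal projection on the line spanned by $(-p_2,p_1,0,\dots,0)$, and set
$$\Sigma(p):=I_d+\omega(|p'|)\,\Pi(p).$$
This matrix is uniformly elliptic and belongs to $C^{0,\omega}$. Start at $x=0$, and choose $r_k\leq2^{-k}$ such that $\eta_k:=\omega(r_k^{1.4})$ satisfies $\eta_k\log(1/r_k)\geq5k$.

Let $R:=|p'(\cdot)|$. The process $R(t)^2-2t$ is a submartingale, so $R$ reaches $r_k^{1.2}$ before time $r_k^{2.3}$ except with probability at most $r_k^{0.1}$. The drift of $R^{-\eta_k}$ is
$$\tfrac12\eta_kR^{-\eta_k-2}\big(1+\eta_k-(1+\omega(R))^2\big),$$
which is nonpositive while $R\geq r_k^{1.4}$. So the probability that $R$ later returns to $r_k^{1.4}$ is at most $r_k^{0.2\eta_k}\leq\ee^{-k}$. Almost surely, for large $k$,
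\begin{equation}\label{eq:escape}
R(t)\geq r_k^{1.4}\qquad\text{for all }t\geq r_k^{2.3}.
\end{equation}
Since $\Pi(p)p=0$ and $d\geq3$, the drift of $|p(t)|^{-1}$ is nonpositive away from $0$. The same argument along dyadic radii, together with~\eqref{eq:LIL}, gives $t^{0.51}\leq|p(t)|\leq t^{0.49}$ for small $t$. In particular $|q_1(t)|\leq t^{1.49}$.

Take $\chi$ as in Part (2), but vanishing on $\bigcup_k[r_k^{1.01},r_k]$ and equal to $1$ outside $\bigcup_k[r_k^{1.01}/2,2r_k]$. Define the $C^{1,1}$ function
$$\Psi:=q_1+|p'|^2+\chi(|p|)|p|^2.$$
For $r\in[4r_k^{1.01},r_k]$, the set $K_r$ contains $\{|v'|\leq\sqrt r,\ 1/4\leq|v|\leq1\}$, so $\capa(K_r)\geq c/\log(1/r)$ by~\eqref{eq:cyl}. Each of these intervals contributes a fixed amount to $\mathcal W(0)$, which is therefore infinite.

Now let $t$ be small. If $\chi(|p(t)|)=1$, then $\Psi(X(t))\geq t^{1.02}-t^{1.49}>0$. Otherwise $r_k^{1.01}/2\leq|p(t)|\leq2r_k$ for some large $k$. This forces $t\geq r_k^{2.3}$ and $t^{1.49}\leq r_k^{2.9}$, and~\eqref{eq:escape} gives $\Psi(X(t))\geq r_k^{2.8}-r_k^{2.9}>0$. Hence the origin is irregular for $\{\Psi>0\}$.
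\end{proof}

\end{document}
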